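\documentclass[11pt,oneside]{report}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\widetilde{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\title{A diagrammatic representation of the Temperley--Lieb algebra\\ of an arbitrary Coxeter graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Abstract}

Ernst proved that the Temperley--Lieb algebra of type affine $C$ is isomorphic to a diagram algebra, with the monomial basis corresponding to an explicit set of admissible diagrams. We prove a theorem of this form for every Coxeter graph. Our diagrams are crossingless matchings drawn on the pages of a book. A bound on the number of arcs crossing a line takes the place of Ernst's special rule for the heights of decorations. The proof needs no classification of fully commutative elements. Among the cases that appear to be new are the series $F_n$ and the affine types $E_6$, $E_7$, $F_4$ and $G_2$.

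Ernst's theorem was meant to lead to a Jones-type trace detecting leading coefficients of Kazhdan--Lusztig polynomials. We construct such a trace in type affine $C$, using Soergel bimodules, and show that it does not exist for all graphs. A graph with five vertices disproves both Green's conjecture on the existence of these traces and the Green--Losonczy positivity conjecture. A graph with six vertices disproves the conjectured projection property of the Kazhdan--Lusztig basis.

\chapter{Coxeter groups and Temperley--Lieb algebras}

This chapter fixes notation, records the two known theorems on which the main result rests, and describes earlier work.

\section{Fully commutative elements}

Let $X$ be a Coxeter graph with finite vertex set $S$, labels $m(s,t)$ and Coxeter group $W$. Words in $S$ are written in sans serif font, and a \textbf{factor} of a word is a string of consecutive letters. Write $[s,t]_k$ for the alternating word $sts\cdots$ of length $k$. A \textbf{commutation} interchanges neighboring letters $s,t$ with $m(s,t)=2$. An element of $W$ is \textbf{fully commutative} if all its reduced expressions are related by commutations. These elements form a set $W_c$.

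Call the words $ss$, and the words $[s,t]_m$ with $3\le m=m(s,t)<\infty$, \textbf{forbidden}. By Tits' solution of the word problem, a word is a reduced expression for an element of $W_c$ if and only if no sequence of commutations produces a forbidden factor (see \cite{St}).

\section{Temperley--Lieb algebras}

The algebra $\TL(X)$ is the unital $\Z[\delta]$-algebra generated by $b_s$ ($s\in S$) with the relations
\begin{align}
b_s^2&=\delta b_s,\label{r1}\\
b_sb_t&=b_tb_s &&\text{if } m(s,t)=2,\label{r2}\\
\sum_{0\le 2i<m}(-1)^i\binom{m-1-i}{i}\,b_{[s,t]_{m-2i}}&=0 &&\text{if } 3\le m=m(s,t)<\infty.\label{r3}
\end{align}
Here $b_\x$ is the product of the generators along the word $\x$. Setting $\delta=v+v^{-1}$ and extending scalars to $\A=\Z[v,v^{-1}]$ gives Graham's quotient of the Hecke algebra \cite{Gra}, \cite[Proposition 2.6]{G3}. For $w\in W_c$, put $b_w=b_\x$, where $\x$ is any reduced expression for $w$.

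\begin{theorem}[{\cite{Gra}, \cite[Proposition 2.4]{G3}}]\label{monomial}
The elements $b_w$, $w\in W_c$, form a $\Z[\delta]$-basis of $\TL(X)$, called the monomial basis.
\end{theorem}

The references work over $\A$. The statement over $\Z[\delta]$ follows because the relations rewrite any $b_\x$ as a $\Z[\delta]$-combination of the $b_w$.

Let $T(a,b)$ be the free $\Z[\delta]$-module on the crossingless matchings of a rectangle with $a$ north nodes and $b$ south nodes. To multiply, put the left factor on top and replace each closed loop by $\delta$. Let $e_i\in T(N,N)$ join the nodes $i$ and $i+1$ on each face, its other strands being vertical.

\begin{theorem}[\cite{K}]\label{kauffman}
There is an isomorphism $\TL(A_{N-1})\to T(N,N)$ sending the $i$th generator to $e_i$. Every matching in $T(N,N)$ is a product of the $e_i$ in which no closed loop forms.
\end{theorem}

\section{Earlier diagram calculi}

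Analogues of Theorem \ref{kauffman} have been found one family at a time. Green treated types $B$, $D$ and $H$ \cite{G1,G2}, and proved that tom Dieck's calculus for $E_n$ is faithful \cite{tD,G5}. Fan and Green treated $\widetilde A$ \cite{FG}. Ernst treated $\C$ \cite{E,E2}, and a second proof of his theorem is in \cite{BCF}. Biagioli, Fatabbi and Sasso treated $\widetilde B$ and $\widetilde D$ \cite{BFS}. We know of no faithful calculus for $F_n$, $\widetilde E_6$, $\widetilde E_7$, $\widetilde F_4$ or $\widetilde G_2$, and of none for general $X$.

Two ingredients below come from earlier work. Arcs that end on side walls are familiar from the two-boundary Temperley--Lieb algebra \cite{dGN} and its relatives \cite{N}. The observation that relative heights must sometimes be remembered is Ernst's \cite[Chapter 8]{E}.

\chapter{Diagram algebras}

Here we define a diagram algebra for $X$, together with the diagrams that will form its basis.

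\section{Spines and pages}

\begin{definition}
A \textbf{spine} of $X$ is a subset $Z\subseteq S$ that contains every vertex of degree at least $3$, at least one end of every edge with $m(s,t)\ge4$, and at least three vertices of every cycle.
\end{definition}

Spines exist, since $S$ is one. Fix a spine $Z$. Each component of $X\setminus Z$ is a path $t_1,\dots,t_k$ of type $A_k$. It is joined to $Z$ by at most two edges, which we may write as $t_0t_1$ and $t_kt_{k+1}$. Such a path, extended by $t_0$ and $t_{k+1}$ when they exist, is a \textbf{page}. An edge $t_0t_1$ with both ends in $Z$ also counts as a page, with $k=0$. The \textbf{size} of a page is $N=k+1$, and $t_0$ and $t_{k+1}$ are its left and right \textbf{bindings}. A page \textbf{at} $z$ is a page having $z$ as a binding.

Every edge of $X$ lies in exactly one page. By the condition on cycles, the two bindings of a page are distinct, and two vertices of $Z$ are the bindings of at most one common page.

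\begin{example}
In type $A$ we may take $Z=\emptyset$. One vertex suffices for $B_n$, $D_n$, $E_n$, $F_n$, $H_n$ and $I_2(m)$, and for all the exceptional affine types. Two suffice for $\widetilde B_n$, $\C_n$ and $\widetilde D_n$. For $\C_n$, with generators $s_1,\dots,s_{n+1}$, the spine $\{s_1,s_{n+1}\}$ leaves a single page, of size $n$.
\end{example}

\section{Diagrams with pins}

A \textbf{pin word} is a word in $Z$. Its individual letters are \textbf{pins}, placed at decreasing heights, and a pin with letter $z$ is said to lie on $z$.

Given a pin word and a page $P$ of size $N$, draw a rectangle with $N$ north nodes and $N$ south nodes. Mark each pin $p$ lying on the left (right) binding of $P$ on the left (right) wall. Put a node $p^+$ just above it and a node $p^-$ just below it. A \textbf{$P$-matching} is a crossingless matching of all these nodes, up to isotopy. One may picture the rectangles glued along their walls like the pages of a book.

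A \textbf{cut} is a simple curve from the left wall to the right wall that misses the nodes. It divides the nodes into upper and lower ones. Its \textbf{width} is the number of arcs joining an upper node to a lower node. The width has the parity of the number of upper nodes, and it changes by exactly $1$ when an end of the cut moves past a node.

Let $\omega_P(p)$ be the width of the horizontal cut through $p$. For pins $p,q$ on opposite walls, let $\omega_P(p,q)$ be the width of the cut from $p$ to $q$. Then $\omega_P(p)\equiv N-1$ and $\omega_P(p,q)\equiv N\pmod 2$.

\begin{definition}
A \textbf{concrete diagram} consists of a pin word and, for each page $P$, a $P$-matching such that
\[
\omega_P(p)\le N-1\quad\text{for every pin $p$ on a wall of $P$.}\tag{W}
\]
Two pins are \textbf{locked} if they lie on opposite walls of a page $P$ and $\omega_P(p,q)\ge N$. If two consecutive pins lie on different vertices and are not locked, we may interchange them in the pin word, keeping all the matchings. A \textbf{diagram} is a class of concrete diagrams under the equivalence generated by these interchanges.
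\end{definition}

An interchange preserves (W). Indeed, if the two pins share a page, then in either order their horizontal cuts have width $\omega_P(p,q)\pm1\le N-1$. All other widths are unaffected.

To multiply two concrete diagrams, concatenate the pin words, stack the matchings in every page, and replace each closed loop by $\delta$. Arcs that end on a wall are kept. Stacking cannot increase the width of a cut lying in one factor, because an arc of the product that joins an upper node to a lower node contains such an arc of that factor. Hence the product satisfies (W), and unlocked pins remain unlocked. So the free $\Z[\delta]$-module on the diagrams is an associative algebra, which we call $\cP(X,Z)$.

\begin{definition}
The \textbf{simple diagrams} $d_s$ are as follows.
\begin{enumerate}[label=(\arabic*)]
\item If $s\notin Z$ is the vertex $t_i$ of the page $P$, then $d_s$ has no pins. It is $e_i$ in $P$ and the identity in all other pages.
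\item If $z\in Z$, then $d_z$ has one pin $p$, lying on $z$. In each page at $z$, the north node nearest to the wall of $p$ is joined to $p^+$, and the south node nearest to that wall is joined to $p^-$. All other strands are vertical.
\end{enumerate}
\end{definition}

Stacking simple diagrams along a word $\x$ produces a concrete diagram $\Delta(\x)$ and a number $\lambda(\x)$ of closed loops. Thus the product of these simple diagrams is $d_\x=\delta^{\lambda(\x)}\Delta(\x)$.

The $d_s$ satisfy \eqref{r1} and \eqref{r3} whenever the letters involved are outside $Z$. They also satisfy all of \eqref{r2}. The only case to note is that of two nonadjacent bindings of one page. Their pins have $\omega_P(p,q)=N-2$ in the product, so they may be interchanged.

\begin{example}\label{zigzag}
In type $\C_n$, take $Z=\{s_1,s_{n+1}\}$. Consider the word $s_2s_1s_2s_3\cdots s_ns_{n+1}s_n\cdots s_2$ and its reverse. They represent different elements of $W_c$. Both give the matching $e_1$, together with an arc from $p^+$ to $p^-$ and an arc from $q^+$ to $q^-$. Since $\omega_P(p,q)=n=N$, the pins are locked and the two diagrams differ. So locking cannot be omitted. These are among the elements for which Ernst needed his rule on heights.
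\end{example}

\section{The algebra $\D(X,Z)$ and admissible diagrams}

\begin{definition}
Let $\D(X,Z)$ be the quotient of $\cP(X,Z)$ obtained by imposing on the simple diagrams those relations \eqref{r1} and \eqref{r3} that involve a letter of $Z$.
\end{definition}

These are local relations along the bindings. They play the part of the relations among decorations in \cite{E}.

Say that $p$ is \textbf{capped} in $P$ if $p^+$ is joined to $p^-$ there. Two pins on the same vertex, with $p$ above $q$, are \textbf{linked} in $P$ if $p^-$ is joined to $q^+$ there. A \textbf{run} is a list of consecutive pins in the pin word.

\begin{definition}\label{admissible}
An \textbf{obstruction} in a concrete diagram is a run of one of the following kinds.
\begin{enumerate}[label=(O\arabic*)]
\item Two pins on $z$ that are linked in every page at $z$.
\item Pins $p_1,\dots,p_m$ lying alternately on adjacent vertices $z,z'\in Z$, where $m=m(z,z')<\infty$. Each pair $p_i,p_{i+2}$ is linked in every page at its vertex other than the page $zz'$.
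\item Pins $p_1,\dots,p_j$ on $z$, with $j\ge1$, for which there is a neighbor $t\notin Z$ of $z$, in a page $P$, with these properties. Each pair $p_i,p_{i+1}$ is linked in every page at $z$ other than $P$. The pins $p_2,\dots,p_{j-1}$ are capped in $P$. Finally,
\[
2j-1+\varepsilon(p_1)+\varepsilon(p_j)\ge m(z,t),
\]
where $\varepsilon(p)=1$ if $p$ is capped in $P$ and $\varepsilon(p)=0$ otherwise.
\end{enumerate}
A diagram is \textbf{admissible} if none of its concrete representatives contains an obstruction.
\end{definition}

\begin{remark}
Admissibility can be read from a single drawing. Whether two pins are locked depends only on the matchings. So the representatives of a diagram are the orderings of its pins that keep the order of every locked pair and of every pair on the same vertex. If $|Z|\le1$, there is only one representative, and a diagram is just a tuple of matchings satisfying (W).
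\end{remark}

\begin{example}
Let $X$ be a simply laced tree with a single branch vertex $z$, such as $\widetilde E_6$ or $\widetilde E_7$, and let $Z=\{z\}$. A diagram is admissible if and only if no pin is capped in any page and any two consecutive pins are unlinked in at least two pages. In type $D_4$, counting by the number of pins gives $8+27+13=48$ admissible diagrams.
\end{example}

\begin{example}
In type $F_n$, let $Z$ consist of one end of the edge labeled $4$. Let $Q$ be the page containing that edge and $P$ the other page. A diagram is admissible if and only if no pin is capped in $P$, no two pins are linked in $Q$, and neither of two pins linked in $P$ is capped in $Q$. In type $F_4$ the count is $10+39+41+16=106$. In both examples the total is the known value of $|W_c|$.
\end{example}

\chapter{Main results}

In this chapter we prove that the diagram algebra is a faithful representation of $\TL(X)$ and identify its basis.

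\section{Statement of theorem}

\begin{theorem}\label{main}
Let $X$ be any Coxeter graph and $Z$ any spine of $X$.
\begin{enumerate}[label=\rm(\roman*)]
\item There is an isomorphism of $\Z[\delta]$-algebras $\theta:\TL(X)\to\D(X,Z)$ with $\theta(b_s)=d_s$.
\item For each $w\in W_c$, the element $\theta(b_w)$ is a single admissible diagram. This gives a bijection from $W_c$ to the set of admissible diagrams, which is therefore a basis of $\D(X,Z)$.
\end{enumerate}
\end{theorem}

\begin{remark}
We make two comments on the scope of the theorem.
\begin{enumerate}[label=(\arabic*)]
\item For $\C_n$ and $Z=\{s_1,s_{n+1}\}$, it is a two-boundary form of the main theorem of \cite{E}. Ernst's simple diagrams arise from ours by adding a strand along each wall and replacing a pin by a decorated cup and cap. His theorem is not used in the proof.
\item For $Z=S$, diagrams are just heaps and the theorem says nothing new. Its content is that $Z$ may be as small as the definition allows, with everything away from $Z$ governed by isotopy and (W).
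\end{enumerate}
\end{remark}

\section{Preparatory lemmas}

A \textbf{$P$-word} is a word in the vertices of the page $P$, bindings included. The $P$-matching of $\Delta(\x)$ depends only on the $P$-word obtained from $\x$ by deleting all other letters.

Conversely, suppose we are given a pin word and, for each page, a $P$-word whose letters from $Z$ agree with it. We can \textbf{merge} these into one word by inserting the letters outside $Z$ between the appropriate pins. This is possible because each such letter belongs to only one page.

\begin{lemma}\label{exist}
Every $P$-matching satisfying {\rm(W)} is obtained from a $P$-word without forming closed loops. If two consecutive pins on opposite walls are not locked, they can be taken to be neighboring letters of this word.

Consequently every concrete diagram is $\Delta(\x)$ for some $\x$ with $\lambda(\x)=0$. Any one prescribed pair of interchangeable pins can be taken to be neighboring letters of $\x$.
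\end{lemma}

\begin{proof}
Identify the rectangle with a round disc, and draw the arcs and the horizontal cuts through the pins as straight chords. The cuts are disjoint, and the cut through $p$ meets the arcs in exactly $\omega_P(p)$ points.

Pushing a small finger of the arc ending at $p^+$ across this cut adds two intersections with it and none with the other cuts. By (W) and parity, we can arrange that every cut is met exactly $N-1$ times.

The cuts divide the rectangle into strips. Count $p^+$ as an extreme south node of the strip above $p$, and $p^-$ as an extreme north node of the strip below. Each strip is then a matching in $T(N,N)$ without loops. Factor the strips by Theorem \ref{kauffman} and put the pins between them. This gives the required $P$-word.

For an unlocked pair $p,q$, use the cut from $p$ to $q$ in place of their two horizontal cuts. Push fingers until it is met $N-2$ times. The adjoining strips again have $N$ nodes on each face, and between them lies the picture of $t_0t_{k+1}$, which has the same matching as $t_{k+1}t_0$.

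The last assertion follows by merging. In a page containing only one pin of the prescribed pair, or neither, the other letters can be inserted before or after the pair.
\end{proof}

The next lemma is the heart of the proof. In the case of one pin it amounts to the familiar diagrammatic description of Jones' basic construction.

\begin{lemma}\label{unique}
If $\Delta(\x)$ and $\Delta(\y)$ represent the same diagram, then $\delta^{\lambda(\y)}b_\x=\delta^{\lambda(\x)}b_\y$ in $\TL(X)$.
\end{lemma}

\begin{proof}
By Theorem \ref{monomial} we may invert $\delta$ throughout. We first show that $\delta^{-\lambda(\x)}b_\x$ depends only on the concrete diagram $\Delta(\x)$.

\medskip
\textit{Step 1: slicings.} Fix a page $P$ of size $N$, and let $p_1,\dots,p_r$ be the pins on its walls, from top to bottom. Theorem \ref{kauffman} lets us map $T(N,N)$ to $\TL(X)$ by $e_i\mapsto b_{t_i}$. Write $b_p=b_z$ for a pin $p$ on $z$.

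For $f\in T(a,b)$, let $f^p$ be $f$ with a vertical strand added on the side where $p$ lies. If $h\in T(N-1,N-1)$, then $h^p$ is a polynomial in those $e_i$ for which $t_i$ is not adjacent to the vertex of $p$. So $h^p$ commutes with $b_p$.

For each $m$ with $0\le m\le N-1$ and $m\equiv N-1\pmod2$, choose
\[
\iota_m\in T(m,N-1),\qquad \pi_m\in T(N-1,m),\qquad\text{with }\iota_m\pi_m=1.
\]
This can be done by adding caps and cups to the identity and dividing by a power of $\delta$. We take $\iota_{N-1}=\pi_{N-1}=1$.

A \textbf{slicing} is a list $y_0,\dots,y_r$, where $y_i\in T(m_i+1,m_{i+1}+1)$ is a matching, possibly with closed loops. Here $m_0=m_{r+1}=N-1$, and the other $m_i$ are integers of the kind just considered. Its \textbf{picture} is formed by stacking the $y_i$ as follows. At the junction of $y_{i-1}$ and $y_i$, the two extreme nodes on the side of $p_i$ are drawn to the wall as $p_i^+$ and $p_i^-$. The other $m_i$ pairs of nodes are glued along a line.

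Put
\[
\tilde y_i=\pi_{m_i}^{p_i}\,y_i\,\iota_{m_{i+1}}^{p_{i+1}}\in T(N,N),
\]
omitting the first factor when $i=0$ and the last when $i=r$. Suppose that a slicing is given in every page. Their \textbf{value} in $\TL(X)[\delta^{-1}]$ is the product of the $b_p$ along the pin word, with each $\tilde y_0$ inserted at the start and each other $\tilde y_i$ inserted just after $b_{p_i}$.

Elements from different pages commute, and elements from $P$ commute with $b_z$ unless $z$ is a binding of $P$. Hence $b_\x$ is the value of the slicings obtained by cutting $\x$ at its pins. In these slicings every $m_i$ equals $N-1$.

\medskip
\textit{Step 2: sliding.} Let $f\in T(m',m)$, where $m$ and $m'$ are as above, and put $h=\pi_{m'}f\iota_m$. Then
\[
\iota_{m'}h=f\iota_m,\qquad h\pi_m=\pi_{m'}f.
\]
Moreover $h^{p_i}$ commutes with $b_{p_i}$ and with every factor standing between $\tilde y_{i-1}$ and $\tilde y_i$. It follows that the replacement
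\[
(y_{i-1},y_i)=(y f^{p_i},\,y')\quad\longleftrightarrow\quad(y,\,f^{p_i}y')
\]
does not change the value. It changes the picture only by an isotopy.

Suppose that an arc of $y_{i-1}$ or of $y_i$ has both ends on the gluing line at $p_i$. An innermost such arc joins neighboring nodes. Sliding it across the line lowers $m_i$ by $2$ and changes no other $m_j$. Repeat this, in all pages, until no such arcs remain.

Now a curve that enters a slice through one gluing line either ends in that slice or leaves through the other line. So every curve crosses each line at most once. In particular, all closed loops lie inside slices, where together they contribute $\delta^{\lambda(\x)}$.

The line at $p_i$ is crossed by exactly those arcs of the $P$-matching that join a node above it to a node below it. By planarity, their order along the line is the order of their upper ends along the boundary. Thus, apart from closed loops, the slices are determined by $\Delta(\x)$. We conclude that
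\[
b_\x=\delta^{\lambda(\x)}\beta(\Delta(\x)),
\]
where $\beta$ is a function of the concrete diagram alone.

\medskip
\textit{Step 3: interchanges.} Let $d'$ arise from the concrete diagram $d$ by one interchange. By Lemma \ref{exist}, $d=\Delta(\x)$ for a word with $\lambda(\x)=0$ in which the two pins are neighboring letters $z,z'$. These vertices are not adjacent in $X$, since pins on opposite walls of a page of size $1$ are always locked.

Commuting the two letters gives a word $\x'$ with $\Delta(\x')=d'$, $\lambda(\x')=0$ and $b_{\x'}=b_\x$. Hence $\beta(d')=\beta(d)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{obstruction}
A concrete diagram $d$ contains an obstruction if and only if $d=\Delta(\x)$ for some word $\x$ with a forbidden factor that involves a letter of $Z$. Here $\lambda(\x)$ may be positive.
\end{lemma}

\begin{proof}
Suppose that $\x$ has such a factor. Two pins on $z$ are linked in any page in which they give neighboring letters $zz$. A pin occurring in a factor $tzt$, with $t\notin Z$, is capped in the page of $t$. Links and caps persist under stacking. So a factor $zz$ gives (O1), an alternating factor in two letters of $Z$ gives (O2), and an alternating factor in $z\in Z$ and $t\notin Z$ gives (O3).

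Conversely, suppose that $d$ contains an obstruction. Choose it to be of kind (O1) if possible. We shall find a word $\f$ that contains a forbidden factor and whose pins are those of the run. For each page we shall find a $P$-word that gives the matching of $d$ and has the restriction of $\f$ as a factor at the position of the run. Merging these words then gives a word $\x$ with the factor $\f$.

For (O1) we take $\f=zz$, and for (O2) we take the alternating word given by the run. Most pages are dealt with at once.
\begin{enumerate}[label=(\alph*)]
\item In a page containing no pin of the run, use Lemma \ref{exist}.
\item In the page $zz'$ of (O2), there are no letters outside $Z$. The $P$-word is the restriction of the pin word.
\item Suppose that the pins of the run in a page lie on one wall and are successively linked. Delete the links and regard the two surviving nodes as a single pin. Its width is that of the highest of the original pins, so (W) still holds. Apply Lemma \ref{exist}, and repeat the letter of the new pin as many times as needed.
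\end{enumerate}
Two vertices of $Z$ share at most one page, so these cases cover everything except the page $P$ in (O3).

In that page, assume by symmetry that $z$ is the left binding, so that $t=t_1$. Let $\gamma$ be the horizontal cut just below $p_1^-$, and let $g$ be its width. We claim that $g\le N-2$.

If not, then (W) and parity give $g=N=\omega_P(p_1)+1$, so $p_1^-$ is joined to a node below $\gamma$. Then $p_1$ is not capped, which forces $j\ge2$. Comparing $g$ with $\omega_P(p_2)\le N-1$ shows that $p_2^+$ is joined to a node above $\gamma$. The arcs at $p_1^-$ and $p_2^+$ would cross unless they coincide. So $p_1$ and $p_2$ are linked in $P$, and hence in every page at $z$. This is an obstruction (O1), contrary to our choice. The claim is proved.

Delete the pins of the run that are capped in $P$, together with their caps. Draw what remains by chords, as in Lemma \ref{exist}, and cut along $\gamma$. The upper half has $g$ south nodes. We enlarge this number to $N$ in two steps.
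\begin{enumerate}[label=(\arabic*)]
\item If $p_1$ was not capped, slide $p_1^+$ and $p_1^-$ around the corner to become the first and second south nodes. If it was capped, put in those positions two new nodes joined to each other.
\item Add $(N-2-g)/2$ further joined pairs at the right end of the south face.
\end{enumerate}
Call the result $U$. Treat the north face of the lower half in the mirror-image way, using $p_j$, and call the result $V$. The cuts through the pins of $U$ and $V$ meet the curves in as many points as before. So $U$ and $V$ satisfy (W), and by Lemma \ref{exist} they come from $P$-words.

Let $\f$ be the alternating word in $z$ and $t$ that has $j$ letters $z$, begins with $t$ exactly when $p_1$ is capped, and ends with $t$ exactly when $p_j$ is capped. Its length is $2j-1+\varepsilon(p_1)+\varepsilon(p_j)\ge m(z,t)$, so it contains a forbidden factor.

In the picture of $\f$, the strands $3,\dots,N$ are vertical and the capped pins are exactly those that we deleted. The first two north nodes are joined to each other if $p_1$ is capped, and to $p_1^+$ and $p_1^-$ otherwise. The south face is similar. Therefore stacking $U$, the picture of $\f$, and $V$ gives the $P$-matching of $d$, up to closed loops. This is the $P$-word we need.
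\end{proof}

\section{Proof of main result}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The simple diagrams satisfy \eqref{r1}--\eqref{r3} in $\D(X,Z)$, so $\theta$ is a homomorphism.

Define a linear map $\psi:\cP(X,Z)\to\TL(X)$ by $\psi(d)=b_\x$, where $\Delta(\x)$ represents $d$ and $\lambda(\x)=0$. Such a word exists by Lemma \ref{exist}. By Lemma \ref{unique}, $\psi$ is well defined and $\psi(d_\x)=b_\x$ for every word $\x$.

The elements $d_\x$ span $\cP(X,Z)$, so $\psi$ is an algebra homomorphism. It kills the relations defining $\D(X,Z)$, and the induced map is inverse to $\theta$.

\medskip
(ii) Let $F_r$ be the span of those $b_w$ whose reduced expressions have at most $r$ letters from $Z$. Rewriting a monomial by \eqref{r1}--\eqref{r3} never increases the number of such letters. Removing a forbidden factor that involves $Z$ lowers it. So if $\x$ has $r$ letters from $Z$ and a forbidden factor involving $Z$, then $b_\x\in F_{r-1}$.

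Let $\x$ be a reduced expression for $w\in W_c$, with $r$ letters from $Z$, and let $d$ be the diagram represented by $\Delta(\x)$. Then $b_w=\delta^{\lambda(\x)}\psi(d)$. Since $b_w$ is a basis element and $\delta$ is not a unit, $\lambda(\x)=0$. Thus $\theta(b_w)=d$.

If $d$ were not admissible, Lemma \ref{obstruction} would give $\delta^c\psi(d)\in F_{r-1}$ for some $c\ge0$. This contradicts Theorem \ref{monomial}. So $w\mapsto d$ maps $W_c$ into the admissible diagrams, and it is injective because $\psi(d)=b_w$.

Finally, let $d$ be admissible, and choose a shortest word $\x$ with $d_\x=d$ in $\cP(X,Z)$. Commutations do not change $d_\x$. Suppose that they produce a forbidden factor. By Lemma \ref{obstruction}, it cannot involve $Z$. A factor $tt$ with $t\notin Z$ would make $d$ divisible by $\delta$. A factor $tt't$ with $t,t'\notin Z$ could be replaced by $t$, giving a shorter word. All of these are impossible, so $\x$ is a reduced expression for some $w\in W_c$, and $d=\theta(b_w)$.
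\end{proof}

\begin{remark}
The proof gives a rule for multiplying admissible diagrams. Stack them and remove closed loops. If an obstruction appears, the construction in Lemma \ref{obstruction} isolates it as the picture of a forbidden word, which is replaced using \eqref{r1} or \eqref{r3}. Any auxiliary loops created by the construction are divided out. The number of pins drops, so the process terminates. By Theorem \ref{main}, the outcome is independent of all choices.
\end{remark}

\chapter{Traces and canonical bases}

Ernst intended his calculus to lead to the canonical basis and to a Jones-type trace \cite{E}, \cite[\S6]{E2}. We show that the trace exists in type $\C$, but that this program cannot be carried out for all Coxeter graphs.

\section{Three conjectures}

We now work over $\A$, with $\delta=v+v^{-1}$. Let $\widetilde T_w$ and $C'_w=\sum_u p_{u,w}\widetilde T_u$ be the normalized standard basis and the Kazhdan--Lusztig basis of the Hecke algebra \cite{KL}. Thus $C'_s=\widetilde T_s+v^{-1}$, and $C'_w$ is the unique bar-invariant element with $p_{w,w}=1$ and $p_{u,w}\in v^{-1}\Z[v^{-1}]$ for $u\ne w$. Let $\mu(x,y)$ be the coefficient of $v^{-1}$ in $p_{x,y}+p_{y,x}$.

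Let $\phi$ be the quotient map to $\TL(X)$, so that $\phi(C'_s)=b_s$. Put $\tilde t_w=\phi(\widetilde T_w)$, and let $\cL$ be the $\Z[v^{-1}]$-span of the $\tilde t_w$ with $w\in W_c$. The bar involution descends to $\TL(X)$ and fixes each $b_s$. For $w\in W_c$ there is a unique bar-invariant element $c_w\in\tilde t_w+v^{-1}\cL$. These elements form the \textbf{canonical basis} \cite{GL1}.

The following statements have been conjectured for all $X$.
\begin{description}
\item[Property B] \cite[\S2]{G4}. There is a symmetric $\A$-bilinear form on $\TL(X)$ for which left multiplication by each $b_s$ is self-adjoint, and such that $\langle c_x,c_y\rangle$ is congruent modulo $v^{-1}\Z[v^{-1}]$ to $1$ if $x=y$ and to $0$ otherwise.
\item[Positivity] \cite[Conjecture 1.2.4]{GL2}. The structure constants of the canonical basis have nonnegative coefficients.
\item[Projection property] \cite{GL2}, \cite[Introduction]{G3}. We have $\phi(C'_w)=c_w$ for all $w\in W_c$.
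\end{description}

\section{A trace in type $\C$}

The construction below follows the idea of Elias \cite{El}, who obtained a trace in type $A$ from a quotient of the category of Soergel bimodules.

\begin{theorem}\label{trace}
Suppose that $\phi(C'_w)=0$ for all $w\notin W_c$. Then $X$ has Property B. Moreover, there is a trace $\tau:\TL(X)\to\A$ such that, for $x,y\in W_c$, the coefficient of $v^{-1}$ in $\tau(c_{y^{-1}}c_x)$ is $\mu(x,y)$. In particular, these statements hold for $\C_n$.
\end{theorem}

\begin{proof}
The hypothesis holds for $\C_n$ by work of Shi \cite{Sh}; see \cite[\S2]{G4}. By \cite[Theorem 2.2.3]{GL3}, it implies that $\ker\phi$ is spanned by the $C'_w$ with $w\notin W_c$, and that $\phi(C'_w)=c_w$ for $w\in W_c$.

We use these facts from \cite{So,EW}. There is a real polynomial ring $R$, with finitely many generators of degree $2$, whose category of Soergel bimodules categorifies the Hecke algebra. The indecomposable object $B_w$ corresponds to $C'_w$. Tensoring with $B_s$ on either side is self-adjoint, and there is a contravariant duality fixing each $B_w$. The graded $R$-module $\Hom(B_x,B_y)$ is free of graded rank $\sum_u p_{u,x}p_{u,y}$, where $v^{-k}$ records degree $k$.

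Let $\mathcal N$ be the class of direct sums of shifts of the $B_w$ with $w\notin W_c$. It is stable under the duality. It is also stable under tensoring with $B_s$ on either side, because $\ker\phi$ is an ideal. Let $\overline{\Hom}$ denote $\Hom$ modulo the maps that factor through $\mathcal N$. This is a finitely generated graded $R$-module. If $R$ has $\rho$ generators, then Hilbert's theorem gives
\[
h(B,B'):=(1-v^{-2})^{\rho}\sum_k\dim\overline{\Hom}{}^{\,k}(B,B')\,v^{-k}\in\A .
\]
Define a bilinear form by $\langle c_x,c_y\rangle=h(B_x,B_y)$. The duality shows that it is symmetric.

The adjunctions preserve the property of factoring through $\mathcal N$, and $h$ vanishes when either argument lies in $\mathcal N$. Also, the multiplicities in $B_s\otimes B_x$ and $B_x\otimes B_s$ are bar-invariant. Hence left and right multiplication by $b_s$ are both self-adjoint.

Put $\tau(a)=\langle a,1\rangle$. Then $\tau(b_sa)=\langle a,b_s\rangle=\tau(ab_s)$, so $\tau$ is a trace. The anti-automorphism fixing each $b_s$ sends $c_y$ to $c_{y^{-1}}$, so $\langle c_x,c_y\rangle=\tau(c_{y^{-1}}c_x)$.

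By the formula for the graded rank, $\Hom(B_x,B_y)$ vanishes in negative degrees. Its dimension in degree $0$ is $1$ if $x=y$ and $0$ otherwise. Its dimension in degree $1$ is $\mu(x,y)$.

For $x,y\in W_c$, a map factoring through $\mathcal N$ is a sum of composites $B_x\to B_u\to B_y$ with $u\ne x,y$. Such a composite, if nonzero, has degree at least $2$. So passing to $\overline{\Hom}$ changes nothing in degrees $0$ and $1$. The factor $(1-v^{-2})^\rho$ does not affect these two coefficients either, and the theorem follows.
\end{proof}

\begin{remark}
The trace is defined here by Hilbert series. We have not obtained a formula for it in terms of diagrams, so the theorem does not by itself give the non-recursive computation of $\mu$ proposed in \cite{E}.
\end{remark}

\section{Counterexamples}

\begin{theorem}\label{counter}
\begin{enumerate}[label=\rm(\roman*)]
\item Let $X$ be the star with center $t$ and leaves $s_0,s_1,s_2,s_3$, where $m(t,s_0)=3$ and $m(t,s_i)=4$ for $i\ge1$. Then positivity and Property B both fail.
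\item Let $X$ be the complete bipartite graph with parts $\{s_1,s_2,s_3,s_4\}$ and $\{t_1,t_2\}$, with all labels $3$. Then the projection property fails.
\end{enumerate}
\end{theorem}

\begin{proof}
If $u$ is a product of distinct commuting generators, then expanding $b_u=\prod(\tilde t_s+v^{-1})$ shows that $c_u=b_u$. All congruences in $\TL(X)$ below are modulo $v^{-1}\cL$.

\medskip
(i) Put $u'=s_1s_2s_3$, $u=s_0u'$ and $w=u'tu$. Every word obtained from $u'tu$ by deleting letters other than $t$ is a reduced expression for an element of $W_c$. Expanding the outer factors therefore gives $b_{u'}\tilde t_tb_u\equiv\tilde t_w$. Hence
\[
b_w=b_{u'}(\tilde t_t+v^{-1})b_u\equiv\tilde t_w+v^{-1}\delta^3b_u .
\]
Now $v^{-1}\delta^3=v^2+3+3v^{-2}+v^{-4}$, which differs from $\delta^2+1=v^2+3+v^{-2}$ by an element of $v^{-1}\Z[v^{-1}]$. So
\[
c_w=b_w-(\delta^2+1)b_u .
\]
Since $b_{s_0}b_tb_{s_0}=b_{s_0}$, we have $b_{s_0}b_w=\delta^3b_u$. Also $b_{s_0}b_u=\delta b_u$. Therefore
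\[
c_{s_0}c_w=\delta^3b_u-\delta(\delta^2+1)b_u=-\delta\,c_u ,
\]
and positivity fails.

A form as in Property B would satisfy
\[
-\delta\langle c_u,c_u\rangle=\langle b_{s_0}c_w,c_u\rangle=\langle c_w,b_{s_0}c_u\rangle=\delta\langle c_w,c_u\rangle .
\]
Thus $\langle c_w,c_u\rangle=-\langle c_u,c_u\rangle$ would have constant term $-1$, although $w\ne u$. So no such form exists.

\medskip
(ii) Put $u=s_1s_2s_3s_4$ and $w=ut_1t_2u$. For $y\in\{t_1,t_2,t_1t_2\}$, put $E_y=C'_u\widetilde T_yC'_u$.

Let $I=\{s_1,\dots,s_4\}$. Each such $y$ is minimal in its double coset $W_IyW_I$, and $I\cap yIy^{-1}=\emptyset$. So all products $ayb$ with $a,b\in W_I$ are reduced \cite[\S2.1]{GP}. Consequently $E_y$ equals $\widetilde T_{uyu}$ plus a combination of standard basis elements with coefficients in $v^{-1}\Z[v^{-1}]$.

We have
\[
C'_uC'_{t_1}C'_{t_2}C'_u=E_{t_1t_2}+v^{-1}(E_{t_1}+E_{t_2})+v^{-2}\delta^4C'_u .
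\]
The left side is bar-invariant, and $v^{-2}\delta^4-(v^2+4+v^{-2})$ is an element $f$ of $v^{-1}\Z[v^{-1}]$. By the uniqueness of $C'_w$,
\[
C'_w=E_{t_1t_2}+v^{-1}(E_{t_1}+E_{t_2})+fC'_u .
\]

Now apply $\phi$. All the elements $at_1t_2b$ with $a,b\in W_I$ are fully commutative, so $\phi(E_{t_1t_2})\equiv\tilde t_w$. On the other hand $b_ub_{t_i}b_u=\delta^3b_u$, so
\[
\phi(E_{t_i})=(\delta^3-v^{-1}\delta^4)b_u=-v^{-2}\delta^3b_u .
\]
Therefore
\[
\phi(C'_w)\equiv\tilde t_w-2v^{-3}\delta^3b_u\equiv\tilde t_w-2\tilde t_u .
\]
The element $\phi(C'_w)-c_w+2c_u$ is thus bar-invariant and lies in $v^{-1}\cL$, so it is zero. Hence $\phi(C'_w)=c_w-2c_u\ne c_w$.
\end{proof}

\end{document}
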